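\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[top=22mm, bottom=23mm, left=21mm, right=21mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\E{\mathbb{E}}
\def\Pb{\mathbb{P}}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}
\def\cG{\mathcal{G}}
\def\cE{\mathcal{E}}
\def\cB{\mathcal{B}}
\def\by{\mathbf{y}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\vspace{-0.9cm}Canonical Ramsey numbers of graphs of bounded chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Erd\H os--Rado number $ER(H)$ is the least $N$ for which every edge-coloring of $K_N$, with any number of colors, has a monochromatic, lexicographic or rainbow copy of $H$. Gishboliner, Milojevi\'c, Sudakov and Wigderson showed that $ER(H)\le n^{O(n)}$ for $n$-vertex graphs of bounded degree. We prove the same bound for all graphs of bounded chromatic number, for which only $n^{O(n^2)}$ was known. The bound is tight; for instance, $ER(K_{n,n,n})=n^{\Theta(n)}$.

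Our method also applies to ordinary Ramsey numbers with many colors. If $H$ has bounded chromatic number and maximum degree $\Delta$, we show that its $q$-color Ramsey number is at most $q^{O(q+\Delta)}n$. This replaces the product $q\Delta$ in earlier bounds by a sum, and is again tight.
\end{abstract}

\section{Introduction}

With a bounded number of colors, Ramsey's theorem finds a monochromatic copy of any given graph in every large edge-colored clique. Erd\H os and Rado \cite{ER} discovered that if the number of colors is unrestricted, then just two further patterns have to be allowed. A copy of a graph $H$ is \emph{canonically colored} if it is of one of the following types:
\begin{itemize}
\item \emph{monochromatic}: it uses a single color;
\item \emph{lexicographic}: in some ordering of its vertices, two edges have the same color exactly when they have the same first endpoint;
\item \emph{rainbow}: no color is used twice.
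\end{itemize}
The \emph{Erd\H os--Rado number} $ER(H)$ is the least $N$ such that every edge-coloring of $K_N$ has a canonically colored copy of $H$. For cliques, Lefmann and R\"odl \cite{LR} proved that $2^{\Omega(n^2)}\le ER(K_n)\le n^{O(n^2)}$; see \cite{GHMS} for recent off-diagonal results.

Gishboliner, Milojevi\'c, Sudakov and Wigderson \cite{GMSW} asked when an $n$-vertex graph has an Erd\H os--Rado number far below that of $K_n$. For bipartite $d$-degenerate graphs they proved $ER(H)\le n^{O(d)}$, and the case of complete bipartite graphs was settled independently by Dob\'ak and Mulrenin \cite{DM}. For graphs of maximum degree $\Delta$ and chromatic number $\chi\ge3$, the bound in \cite{GMSW} is
\begin{equation}\label{eq:old}
ER(H)\le n^{O(\Delta\chi n)}.
\end{equation}
For regular graphs of bounded degree this is within a logarithmic factor in the exponent of their lower bound $2^{\Omega(n)}$. However, \eqref{eq:old} deteriorates as the degree grows. Already for $K_{n,n,n}$ it is no better than the bound for cliques, while the known lower bound is $n^{\Omega(n)}$. Our first result shows that the factor $\Delta$ is not needed at all.

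\begin{theorem}\label{thm:main}
For every $\chi$ there is a constant $C$ such that every graph $H$ with $n$ vertices and chromatic number at most $\chi$ satisfies $ER(H)\le n^{Cn}$.
\end{theorem}

In fact, the relevant measure of the size of $H$ is its vertex cover number $\tau(H)$, the least number of vertices meeting all edges.

\begin{theorem}\label{thm:cover}
Fix $\chi$ and $\eps>0$. Let $H$ be a non-bipartite graph with $n$ vertices, chromatic number at most $\chi$ and vertex cover number $\tau\ge n^\eps$. Then
\[
2^{\tau-1}<ER(H)\le \tau^{O(\tau)}.
\]
If $H$ contains a triangle or has at least $\eps n^2$ edges, then $ER(H)=\tau^{\Theta(\tau)}$. The implied constants depend only on $\chi$ and $\eps$.
\end{theorem}

The product $\Delta n$ in \eqref{eq:old} has a simple origin. Up to $n$ colors compete to contain a monochromatic copy of $H$, and the proof pays a factor $n^{O(\Delta\chi)}$ for each of them. The same loss appears in the study of the Ramsey number $r(H;q)$, the least $N$ such that every $q$-coloring of $K_N$ has a monochromatic copy of $H$. Fox and Sudakov \cite{FS09} proved that $r(H;q)\le q^{2q\Delta\chi}n$. Dragani\'c and Sudakov \cite{DS} recently improved this to $q^{8q\Delta}n$, and pointed out that the correct behavior is unknown when $q$ and $\Delta$ grow together. We determine it for graphs of bounded chromatic number: the two parameters add.

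\begin{theorem}\label{thm:multi}
For every $\chi$ there is a constant $C$ such that the following holds for all $q\ge2$. If $H$ has $n$ vertices, chromatic number at most $\chi$, maximum degree $\Delta$ and degeneracy $d$, then
\[
r(H;q)\le q^{C(q+\Delta)}\,n\qquad\text{and}\qquad r(H;q)\le q^{C(q+d)}\,n^2 .
\]
\end{theorem}

Together with the recent theorem of OpenAI \cite{OAI} that $r(K_3;q)=q^{\Theta(q)}$, this gives the order of magnitude of $\log r(H;q)$ uniformly in $H$ and $q$. We write $K_h[t]$ for the complete $h$-partite graph with parts of size $t$.

\begin{corollary}\label{cor:multi}
If $H$ is as in Theorem~\ref{thm:multi} and contains a triangle, then
\[
\log r(H;q)=\Theta_\chi\big((q+d)\log q+\log n\big).
\]
In particular, $r(K_h[t];q)=q^{\Theta_h(q+t)}$ for all $h\ge3$, $q\ge2$ and $t\ge1$.
\end{corollary}

The closest earlier results treat blowups that are very large compared to the number of colors. Gir\~ao, Hunter and Wigderson \cite{GHW} proved the bound $q^{O(t)}$ for the $t$-fold blowup of a triangle-free graph on $h$ vertices when $t\ge100^hq^{4h^2}$; see Fox, Wigderson and Zhou \cite{FWZ} for blowups of general graphs. Canonical Ramsey numbers require the range in which $t$ and $q$ are comparable. By Corollary~\ref{cor:multi}, this is exactly where the bound $q^{O(t)}$ begins to hold for $K_h[t]$.

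Our constants grow quickly with $\chi$, and we obtain nothing new about $ER(K_n)$. It would be interesting to know whether $C=O(\chi)$ is possible in Theorem~\ref{thm:main}.

In Section~\ref{sec:bounds} we derive all of the above from a structural statement, Theorem~\ref{thm:structure}, and a lemma on blowups. Theorem~\ref{thm:structure} is the core of the paper and is proved in Section~\ref{sec:structure}. The lemma is proved in Section~\ref{sec:blowup}. All logarithms are natural.

\section{Ramsey numbers of graphs of bounded chromatic number}\label{sec:bounds}

Our strategy is to identify the right color cheaply, and only then to pay for embedding $H$. We need two notions. The second is a weighted version of one from \cite{GHW}.

\begin{definition}
A \emph{stem} of length $\ell\ge0$ in an edge-colored clique consists of vertices $v_1,\dots,v_\ell$, distinct colors $c_1,\dots,c_\ell$ and a nonempty vertex set $X$, the \emph{reservoir}, such that each $v_i$ is joined in color $c_i$ to $v_{i+1},\dots,v_\ell$ and to all of $X$.

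A \emph{$(\gamma,\beta)$-inflation} of $K_h$ in a graph $G$ consists of probability measures $\lambda_1,\dots,\lambda_h$ on $V(G)$, each giving mass at most $\beta$ to every vertex, such that independent samples from $\lambda_1,\dots,\lambda_h$ form a copy of $K_h$ with probability at least $\gamma$.
\end{definition}

\begin{theorem}\label{thm:structure}
For all integers $h\ge2$ and $b\ge1$ there are $C\ge1$ and $q_0$ such that, for all integers $q\ge q_0$ and $N\ge q^{Cq}$, every edge-coloring of $K_N$ contains one of the following:
\begin{enumerate}[label=(\roman*)]
\item a rainbow clique on $q^b$ vertices;
\item a stem of length $q$ whose reservoir has size at least $q^{-Cq}N$;
\item a $(q^{-C},\,q^{Cq}/N)$-inflation of $K_h$ in a single color.
\end{enumerate}
\end{theorem}

The point of (iii) is that the density is polynomial in $q$, while only a factor $q^{O(1)}$ per color is lost in size. For $q$-colorings, a monochromatic inflation of polynomial density is found in \cite[Section 4]{GHW} at the cost of a factor $q^{100^hq^{4h^2}}$.

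To pass from an inflation to a complete multipartite graph, we use the following form of Nikiforov's theorem \cite{Nik}. It has the dependence on $\gamma$ which was obtained in \cite{GHW} for blowups of triangle-free graphs. The bound for arbitrary graphs in \cite{FWZ} loses a power of $\gamma$, which we cannot afford, so we give a proof in Section~\ref{sec:blowup}.

\begin{lemma}\label{lem:blowup}
For every $h\ge2$ there is $C$ such that the following holds. Let $0<\gamma\le1/e$, let $t\ge\log(1/\gamma)$ be an integer, and let $\beta\le\gamma^{Ct}$. Then every graph with a $(\gamma,\beta)$-inflation of $K_h$ contains a complete $h$-partite graph with $h-1$ parts of size $t$ and one part of size at least $\gamma^{-t}$.
\end{lemma}

\subsection{Lower bounds}

All the lower bounds follow from known results.

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:cover} and Corollary~\ref{cor:multi}]
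As observed in \cite{GMSW}, a lexicographic copy of $H$ uses at least $\tau$ colors, since the first endpoints of its edges form a vertex cover. So does a rainbow copy. Hence $ER(H)\ge r(H;\tau-1)$. The clique on $2^{\tau-1}$ vertices is a union of $\tau-1$ bipartite graphs, so $ER(H)>2^{\tau-1}$ for non-bipartite $H$.

By \cite{OAI} (see also \cite{St}), we have $r(K_3;q)\ge q^{(1/3-o(1))q}$. Thus if $H$ contains a triangle, then $r(H;q)\ge q^{\Omega(q)}$ and $ER(H)\ge\tau^{\Omega(\tau)}$. For dense $H$ we use \cite[Theorem 2.2]{GMSW}, which states that $ER(H)\ge n^{\Omega(e(H)/n)}$.

Finally, a graph of degeneracy $d\ge2$ has a subgraph of minimum degree $d$, say on $v\ge3$ vertices. A random $q$-coloring of $K_N$ has at most $N^vq^{1-dv/2}$ monochromatic copies of it in expectation, which is less than $1$ if $N<q^{d/3}$. So $r(H;q)\ge\max\{q^{d/3},n\}$.
\end{proof}

\subsection{Upper bounds}

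\begin{proof}[Proof of Theorem~\ref{thm:main} and of the upper bound in Theorem~\ref{thm:cover}]
Fix $b$, let $h=\chi+1$, and let $q$ be large in terms of $h$ and $b$, with $q\ge\tau(H)$ and $q^b\ge n$. We show that $ER(H)\le q^{C'q}$ for some $C'=C'(h,b)$. Both theorems follow, by taking $b=1$ or $b=\lceil1/\eps\rceil$ and the least admissible $q$.

Apply Theorem~\ref{thm:structure} with $N=q^{C'q}$. In case (i) there is a rainbow copy of $H$. In case (ii), we place a minimum vertex cover of $H$ on the stem and the other vertices in the reservoir, obtaining a lexicographic copy. In case (iii), Lemma~\ref{lem:blowup} applies with $\gamma=q^{-C}$ and $t=q$ if $C'$ is large. It gives a monochromatic complete multipartite graph with $\chi$ parts of size $q$ and a further part of size at least $q^{Cq}\ge n$. We place the vertex cover in the first $\chi$ parts according to a proper coloring of $H$, and the other vertices in the last part.
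\end{proof}

For Theorem~\ref{thm:multi} we first treat complete multipartite graphs. The passage to sparse graphs adapts the counting argument of Dragani\'c and Sudakov \cite{DS} to the partite setting, and uses the embedding technique of Fox and Sudakov \cite{FS09}.

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
We may assume that $H$ has an edge. Let $h=\chi$, and let $q'>q$ be the least integer which is sufficiently large in terms of $h$. Apply Theorem~\ref{thm:structure} with $q'$ and $b=1$ to a $q$-coloring. There are too few colors for (i) or (ii), so (iii) holds. Lemma~\ref{lem:blowup}, applied with $\max\{t,q'\}$ in place of $t$, then gives
\begin{equation}\label{eq:turan}
r(K_h[t];q)\le q^{O_h(q+t)}\qquad\text{for all }t\ge1.
\end{equation}

Now let $m\in\{d,\Delta\}$, $t=2m$, $M=r(K_h[t];q)$ and $N\ge\max\{M,n\}$. In a $q$-coloring of $K_N$, every $M$-set contains a monochromatic $K_h[t]$. By double counting, some color class $G$ contains at least $q^{-1}(N/M)^{ht}$ labeled copies $(S_1,\dots,S_h)$ of $K_h[t]$.

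Given such a copy and a list $\by$ of vertices, let $A_i(\by)$ be the common neighborhood in $G$ of $\by$ and of all $S_j$ with $j\ne i$. Call a pair $(i,\by)\in[h]\times V(G)^m$ \emph{bad} if some prefix $\by'$ of $\by$, possibly empty, satisfies $S_i\subseteq A_i(\by')$ and $|A_i(\by')|<2n$. The sets $A_i(\by')$ are nested and do not depend on $S_i$. Hence a fixed pair is bad for at most $N^{(h-1)t}(2n)^t$ copies, and we can fix a copy for which the number of bad pairs is at most
\begin{equation}\label{eq:badpairs}
hN^m\cdot N^{(h-1)t}(2n)^t\cdot q(M/N)^{ht}=hq\big(4n^2M^{2h}/N\big)^m .
\end{equation}

Take a proper $h$-coloring of $H$. We embed the vertices one by one, sending a vertex of class $i$ to an unused vertex of $A_i(\by)$, where $\by$ lists the images of its embedded neighbors in the order they were embedded. These neighbors belong to other classes, so their images are adjacent to all of $S_i$. Thus $S_i\subseteq A_i(\by)$ always holds. Consequently, if $|A_i(\by)|<2n$, then every completion of $\by$ to a list of length $m$ is bad for $i$.

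If $m=d$ and $N=5hqM^{2h}n^2$, then \eqref{eq:badpairs} is less than $1$, and the embedding succeeds in a degeneracy ordering.

If $m=\Delta$ and $N=5hq\Delta M^{2h}n$, then \eqref{eq:badpairs} is less than $(n/\Delta)^\Delta$. We maintain that for every unembedded vertex, its list, of length $s$ say, has fewer than $(n/\Delta)^{\Delta-s}$ bad completions. This guarantees at least $2n$ candidates for the next vertex. For each of its unembedded neighbors, fewer than $n/\Delta$ candidates would violate the condition, and fewer than $n$ candidates are already used. So the embedding succeeds again. In both cases \eqref{eq:turan} gives the claimed bound.
\end{proof}

\section{Monochromatic inflations}\label{sec:structure}

In this section we prove Theorem~\ref{thm:structure}. As in \cite{LR,GMSW}, we grow a stem until all other colors are rare in its reservoir. For each color $c$ of the stem we also keep a weighted family of cliques of color $c$, called a \emph{blade}, which is joined densely to the reservoir. Keeping one structure for each color over a common reservoir is inspired by the multicolor book algorithm of Balister et al.\ \cite{BBC}.

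If many edges of color $c$ in the reservoir have a large common neighborhood in the blade of $c$, then the cliques in this blade can be enlarged by one vertex. The danger is that every edge has a tiny common neighborhood in the blade of its own color. We rule this out by a single application of dependent random choice (see \cite{FS11}) to all blades at once. Its output is a very small part of the reservoir, and we never pass to it. Instead, we show that for an extremal choice of the blades, four vertices sampled from the output are distributed like four independent vertices of the reservoir, up to polynomial losses.

\subsection{Basic lemmas on kernels}

All probability spaces are finite, and points of measure zero are ignored. Norms and inner products are taken with respect to the underlying probability measure. When a function has several arguments, they are independent unless we say otherwise. For $R\ge2$ we write $R'=R/(R-1)$.

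For a random function $g$ on a probability space $A$, let $\bar g=\E_{a\in A}\,g(a)$, which is a random variable. Put
\[
\rho_s(g)=\big\|\ip{g-1}{\tilde g-1}\big\|_s,
\]
where $\tilde g$ is an independent copy of $g$. The following positivity principle comes from the work of Kelley and Meka \cite{KM} and of Kelley, Lovett and Meka \cite{KLM}, as does the way it is used in Lemma~\ref{lem:conc}.

\begin{lemma}\label{lem:pos}
Let $g,g'$ be independent random functions on $A$. If $s$ is a positive even integer, then $\|\ip{g-1}{g'-1}\|_s^2\le\rho_s(g)\rho_s(g')$. If $s$ is a positive odd integer, then $\rho_s(g)\le2\|\ip{g-1}{\tilde g-1}_+\|_s$.
\end{lemma}
\begin{proof}
Consider the functions $U=\E(g-1)^{\otimes s}$ and $U'=\E(g'-1)^{\otimes s}$ on $A^s$. Then $\E\ip{g-1}{g'-1}^s=\ip{U}{U'}$, and $Y=\ip{g-1}{\tilde g-1}$ satisfies $\E Y^s=\|U\|_2^2\ge0$. The first claim follows from the Cauchy--Schwarz inequality. For odd $s$, the inequality $\E Y^s\ge0$ gives $\E|Y|^s\le2\E Y_+^s$.
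\end{proof}

A \emph{kernel} on $A$ is a function $K\colon A\times Y\to[0,\infty)$, where $Y$ is another probability space, such that $\E_aK(a,y)=1$ for every $y$. We write $Kg(y)=\ip{g}{K(\cdot,y)}$. The \emph{product} of kernels $K_1,\dots,K_m$ on $A$ is the random function $\prod_iK_i(\cdot,y_i)$, where $y_1,\dots,y_m$ are independent. Its mean over $A$ is a normalized count of the common neighbors of $y_1,\dots,y_m$.

\begin{lemma}\label{lem:upper}
Let $R,s\ge2$ and $L\ge0$. Let $K_1,\dots,K_m$ be kernels on $A$ with $\|K_i\|_{sm}\le e^L$. Suppose that $\|K_if\|_s\le\|f\|_{R'}$ for every $f$ of the form $\prod_{j<i}K_j(\cdot,y_j)$. Then their product $g$ satisfies $\|\bar g\|_s\le e^{m^2L/R}$.
\end{lemma}
\begin{proof}
Let $g_i$ be the product of the first $i$ kernels, with $g_0=1$. Fix $y_1,\dots,y_{i-1}$. The hypothesis and the interpolation inequality $\|f\|_{R'}\le\|f\|_1^{1-2/R}\|f\|_2^{2/R}$ give
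\[
\E_{y_i}\,\bar g_i^{\,s}\le\big(\bar g_{i-1}^{\,s}\big)^{1-2/R}\big(\E_a\,g_{i-1}(a)^s\big)^{2/R}.
\]
By H\"older's inequality, the average of $g_{i-1}(a)^s$ over $a,y_1,\dots,y_{i-1}$ is at most $e^{s(i-1)L}$. Averaging the display and using H\"older's inequality again, we get $\|\bar g_i\|_s\le\|\bar g_{i-1}\|_s^{1-2/R}e^{2(i-1)L/R}$. The lemma follows by induction.
\end{proof}

Call a kernel \emph{$(R,L)$-regular} if $\|K\|_R\le e^L$ and $\|Kf\|_R\le\|f\|_{R'}$ for all $f\ge0$. These are only upper bounds, but they force concentration from both sides.

\begin{lemma}\label{lem:conc}
For every $m$ there is $B_m$ such that the following holds. Let $s,L\ge1$ and $R\ge B_m(s+L)$, and let $g$ be a product of at most $m$ kernels, all $(R,L)$-regular. Then
\[
\|\bar g-1\|_s\le B_m\frac{s+L}{R}\qquad\text{and}\qquad\rho_s(g)\le B_m\frac{s+L}{R}.
\]
\end{lemma}
\begin{proof}
Write $\theta=(s+L)/R$, which we may take to be small in terms of $m$. The empty product is trivial. We first show that a product $g$ of $m\ge1$ regular kernels satisfies
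\begin{equation}\label{eq:uppertail}
\|(\bar g-1)_+\|_s=O_m(\theta).
\end{equation}
Let $u=R/m$. Lemma~\ref{lem:upper} gives $\E\,\bar g^{\,u}\le e^{mL}$, so $Z=(u\log\bar g-mL)_+$ satisfies $\Pb[Z>z]\le e^{-z}$ for $z\ge0$. Put $Y=(Z+mL)/u$. Then $(\bar g-1)_+\le e^Y-1\le Ye^Y$. Also $\|Y\|_{2s}\le(2s+mL)/u$, and $\|e^Y\|_{2s}\le2e$ because $u\ge\max\{4s,mL\}$. Now \eqref{eq:uppertail} follows from the Cauchy--Schwarz inequality.

We prove the lemma by induction on $m$, for all $s$ at once. Since norms increase with $s$, we can replace $s$ by an integer in $[s,s+2]$ of either parity. The first bound for a given $m$ implies the second. Indeed,
\[
\ip{g-1}{\tilde g-1}=(\ip{g}{\tilde g}-1)-(\ip{g}{1}-1)-(\ip{\tilde g}{1}-1),
\]
so for odd $s$ Lemma~\ref{lem:pos} gives $\rho_s(g)\le2\|(\ip{g}{\tilde g}-1)_+\|_s+4\|\bar g-1\|_s$. The first term is $O_m(\theta)$ by \eqref{eq:uppertail}, as $g\tilde g$ is a product of $2m$ regular kernels.

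The first bound holds for $m=1$, since then $\bar g=1$. For $m\ge2$, write $g=g_1g_2$, where $g_1$ is the product of the first $m-1$ kernels. Then $\bar g-\bar g_1=\ip{g_1-1}{g_2-1}$. For even $s$, Lemma~\ref{lem:pos} and the induction hypothesis give
\[
\|\bar g-1\|_s\le\|\bar g_1-1\|_s+\sqrt{\rho_s(g_1)\rho_s(g_2)}=O_m(\theta).\qedhere
\]
\end{proof}

Our regular kernels will come from extremal weightings of cliques, by way of the next lemma.

\begin{lemma}\label{lem:clique}
Let $R\ge2$, and let $(a_1,\dots,a_j)$ be a random ordered clique in a graph $G$. For $i\in[j]$, let $\lambda_i$ be a probability measure on $V(G)$, and let $f_i\ge0$ be such that $\mu_i=f_i^{R'}\lambda_i$ is a probability measure. Suppose that for all vertices $v_i$ and all functions $g_i\ge0$,
\[
\Pb[a_i=v_i\text{ for all }i]\le e^L\prod_if_i(v_i)\lambda_i(v_i)\qquad\text{and}\qquad\E\prod_ig_i(a_i)\le\prod_i\|g_i\|_{L^{R'}(\mu_i)}.
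\]
Then the following hold.
\begin{enumerate}[label=(\roman*)]
\item The law of $a_i$ is $\mu_i$. Moreover, $\mu_i\le e^{LR}\lambda_i$ and $\|f_i^{1-R'}\|_{L^R(\mu_i)}\le1$.
\item Independent samples from $\mu_1,\dots,\mu_j$ form a clique with probability at least $e^{-2L}$.
\item For $i\ne i'$, the density $K_{ii'}$ of $(a_i,a_{i'})$ with respect to $\mu_i\times\mu_{i'}$ is an $(R,L)$-regular kernel on $(V(G),\mu_i)$, supported on edges of $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
The inequality $\E g(a_i)\le\|g\|_{L^{R'}(\mu_i)}$ is an equality for $g=1$. Differentiating along $g=1+\delta\one_{\{v\}}$ at $\delta=0$ gives $\Pb[a_i=v]=\mu_i(v)$. Sum the first hypothesis over the other coordinates, using $\E_{\lambda_{i'}}f_{i'}\le1$. This gives $f_i^{R'}\le e^Lf_i$. Since $(R'-1)R=R'$, we get $f_i^{R'}\le e^{LR}$, and also $\E_{\mu_i}f_i^{(1-R')R}=\lambda_i(f_i>0)\le1$. This proves (i).

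The density $w$ of $(a_1,\dots,a_j)$ with respect to $\prod_i\mu_i$ is at most $e^L\prod_if_i^{1-R'}$, so $\|w\|_R\le e^L$. It has mean $1$ and is supported on cliques, so the Cauchy--Schwarz inequality gives (ii). As $K_{ii'}$ is a conditional expectation of $w$, we have $\|K_{ii'}\|_R\le e^L$. The other condition for regularity follows from the second hypothesis by duality.
\end{proof}

\subsection{Windmills}

We now fix the parameters of Theorem~\ref{thm:structure}. Let
\[
D=50b,\qquad\sigma=100b,\qquad k_0=1,\qquad k_{j+1}=2D+12h^2k_j,\qquad p=240h^2k_h,\qquad C=2pk_h^2 .
\]
Let $q$ be sufficiently large in terms of these constants, and let $R=2pk_hq$. Consider an edge-coloring of $K_N$ with $N\ge q^{Cq}$, and let $\lambda$ be the uniform measure on its vertex set $V$. We assume that (ii) and (iii) fail, and will find a rainbow clique.

\begin{definition}
A \emph{windmill} consists of a stem of length at most $q$, with color set $J$ and reservoir $X$, together with a \emph{blade} for each $c\in J$. The blade is a list of functions $f_{c,1},\dots,f_{c,j_c}\colon V\to[0,\infty)$, where $0\le j_c\le h$, each of norm $1$ in $L^{R'}(\lambda)$. Define
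\[
\phi_c(x)=\E_{v_1,\dots,v_{j_c}\sim\lambda}\Big[\one[x,v_1,\dots,v_{j_c}\text{ form a clique of color }c]\prod_if_{c,i}(v_i)\Big],
\]
with $\phi_c=1$ if $j_c=0$. Let $\Phi=\one_X\prod_{c\in J}\phi_c$ and $\Lambda=\|\Phi\|_{L^p(\lambda)}$. The \emph{score} of the windmill is $\Lambda\prod_{c\in J}q^{k_{j_c}}$.
\end{definition}

Note that $0\le\phi_c\le1$. By compactness there is a windmill of maximum score, which we fix from now on. The windmill with $J=\varnothing$ and $X=V$ has score $1$, so $\Lambda\ge q^{-k_hq}$. Hence the probability measure $\nu=(\Phi/\Lambda)^p\lambda$ on $X$ satisfies
\begin{equation}\label{eq:nu}
\nu\le q^{pk_hq}\lambda .
\end{equation}
In particular $|X|\ge q^{-Cq}N$, and since (ii) fails, $|J|<q$.

Let $I$ be the set of indices $e=(c,i)$ with $c\in J$ and $1\le i\le j_c$, and put $\mu_e=f_e^{R'}\lambda$. We define random vertices $x$ and $(a_e)_{e\in I}$ as follows. First choose $x\sim\nu$. Then, independently for each $c\in J$, choose a tuple $(a_{c,i})_{i\le j_c}$ forming a clique of color $c$ with $x$, where a tuple $(v_i)$ has probability $\phi_c(x)^{-1}\prod_if_{c,i}(v_i)\lambda(v_i)$.

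\begin{lemma}\label{lem:max}
The following hold.
\begin{enumerate}[label=(\roman*)]
\item For $v\in X$ and $c\notin J$, the neighborhood $N_c(v)$ of $v$ in color $c$ satisfies $\nu(N_c(v))\le q^{-p}$.
\item For $c\in J$, we have $\|1/\phi_c\|_{L^p(\nu)}\le q^{k_{j_c}}$.
\item For all functions $g_e\ge0$, we have $\big\|\E\big[\prod_{e\in I}g_e(a_e)\bigm|x\big]\big\|_{L^p(\nu)}\le\prod_{e\in I}\|g_e\|_{L^{R'}(\mu_e)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each statement says that a certain change does not increase the score. For (i), add $v$ and $c$ to the stem, with an empty blade, and replace $X$ by $X\cap N_c(v)$. This multiplies the score by $q\,\nu(N_c(v))^{1/p}$. For (ii), replace the blade of $c$ by the empty blade. This multiplies the score by at least $q^{-k_{j_c}}\|1/\phi_c\|_{L^p(\nu)}$. For (iii), replace each $f_e$ by $f_eg_e/\|g_e\|_{L^{R'}(\mu_e)}$. This multiplies the score by the ratio of the two sides. (If one of the norms on the right vanishes, so does the left side.)
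\end{proof}

By parts (ii) and (iii), Lemma~\ref{lem:clique} applies to the random clique $(a_{c,i})_{i\le j_c}$ in color $c$, with $\lambda_i=\lambda$ and $L=k_{j_c}\log q$. In particular, $a_{c,i}$ has law $\mu_{c,i}$, and
\begin{equation}\label{eq:mu}
\mu_{c,i}\le q^{k_{j_c}R}\lambda .
\end{equation}
If $j_c=h$, the measures $\mu_{c,i}$ form a $(q^{-2k_h},q^{Cq}/N)$-inflation of $K_h$ in color $c$, contrary to our assumption. So $j_c<h$ for all $c\in J$.

For $e=(c,i)\in I$, define
\[
P_e(v,x)=\frac{\Pb[a_e=v\mid x]}{\mu_e(v)},\qquad\kappa_e(x_1,\dots,x_m)=\E_{v\sim\mu_e}\prod_{l=1}^mP_e(v,x_l).
\]
Thus $P_e$ is a kernel on $(V,\mu_e)$, supported on edges of color $c$, whose second argument has law $\nu$. The second estimate in the next lemma is the key to the proof: it bounds a product of up to $\sigma hq$ normalized codegrees by a single factor of $q$.

\begin{lemma}\label{lem:joint}
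For $e=(c,i)\in I$ we have $\|P_e\|_p\le q^{k_{j_c}}$. Moreover, for independent $x_1,\dots,x_4\sim\nu$,
\[
\|\kappa_e(x_1,\dots,x_4)\|_{p/4}\le2\qquad\text{and}\qquad\Big\|\prod_{e\in I}\kappa_e(x_1,\dots,x_4)^\sigma\Big\|_2\le q .
\]
\end{lemma}
\begin{proof}
We have $\Pb[a_e=v\mid x]\le f_e(v)\lambda(v)/\phi_c(x)$, and therefore
\begin{equation}\label{eq:P}
P_e(v,x)\le f_e(v)^{1-R'}/\phi_c(x).
\end{equation}
As $p\le R$, Lemmas~\ref{lem:clique}(i) and~\ref{lem:max}(ii) give $\|P_e\|_p\le q^{k_{j_c}}$. Also $P_eg(x)=\E[g(a_e)\mid x]$, so $\|P_eg\|_p\le\|g\|_{R'}$ for $g\ge0$ by Lemma~\ref{lem:max}(iii). Lemma~\ref{lem:upper} with $m=4$ and $s=p/4$ now gives $\|\kappa_e\|_{p/4}\le q^{16k_h/R}\le2$.

For the last estimate, fix $i\in[h]$ and let $J_i=\{c\in J:j_c\ge i\}$. On the product of the spaces $(V,\mu_{c,i})$ with $c\in J_i$, consider the kernel $P((v_c),x)=\prod_{c\in J_i}P_{c,i}(v_c,x)$. By \eqref{eq:P} and the bound $\prod_{c\in J_i}\phi_c\ge\Phi$,
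\[
\|P\|_p\le\|1/\Phi\|_{L^p(\nu)}\le1/\Lambda\le q^{k_hq}.
\]
The vertices $a_{c,i}$ with $c\in J_i$ are conditionally independent given $x$. Hence Lemma~\ref{lem:max}(iii) shows that $\|Pg\|_p\le\|g\|_{R'}$ for every $g$ of the form $\prod_cg_c(v_c)$ with $g_c\ge0$. All products of functions $P(\cdot,x_l)$ are of this form. So Lemma~\ref{lem:upper} applies to four copies of $P$, and gives
\[
\Big\|\prod_{c\in J_i}\kappa_{c,i}\Big\|_{p/4}\le q^{16k_hq/R}=q^{8/p}.
\]
Since $2\sigma h\le p/4$, H\"older's inequality over $i\in[h]$ yields $\|\prod_e\kappa_e^\sigma\|_2\le q^{8\sigma h/p}\le q$.
\end{proof}

\subsection{Extending a blade}

Call a pair $(x,x')$ of vertices in the support of $\nu$ \emph{good} if $\kappa_e(x,x')\ge q^{-1/10}$ for all $e\in I$. We show that good pairs rarely have a color in $J$.

\begin{proposition}\label{prop:extend}
For every $c\in J$, the set $\cG$ of good pairs of color $c$ satisfies $\nu^2(\cG)\le q^{-D}$.
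\end{proposition}
\begin{proof}
Suppose not. Write $j=j_c$, $k=k_j$ and $s=p/4$, so that $s$ is an even integer, and omit $c$ from the notation $\mu_{c,i},P_{c,i},\kappa_{c,i}$. Let $K_{ii'}$ be the $(R,k\log q)$-regular kernels which Lemma~\ref{lem:clique} provides for this blade. Choose $z=(x,x')\sim\nu^2$ and $v_i\sim\mu_i$ for $i\in[j]$, all independently. We show that these $j+2$ vertices often form a clique of color $c$, and use this to increase the score.

\paragraph{Step 1: adding one vertex.}
For $i\in[j]$, define two independent random functions on $(V,\mu_i)$:
\[
g_i=\begin{cases}P_i(\cdot,x)P_i(\cdot,x')/\kappa_i(z)&\text{if $z$ is good},\\1&\text{otherwise},\end{cases}
\qquad\qquad G_i=\prod_{i'<i}K_{ii'}(\cdot,v_{i'}).
\]
Note that $\bar g_i=1$. If $\tilde g_i$ arises from an independent pair $\tilde z$, then $|\ip{g_i-1}{\tilde g_i-1}|\le1+q^{1/5}\kappa_i(z,\tilde z)$. Hence $\rho_s(g_i)\le3q^{1/5}$ by Lemma~\ref{lem:joint}. By Lemma~\ref{lem:conc}, both $\rho_s(G_i)$ and $\|\bar G_i-1\|_s$ are $O(q^{-1}\log q)$. Since $\ip{g_i}{G_i}-1=\ip{g_i-1}{G_i-1}+(\bar G_i-1)$, Lemma~\ref{lem:pos} gives
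\[
\|\ip{g_i}{G_i}-1\|_s=O\big(q^{-2/5}\sqrt{\log q}\big)\le\tfrac12q^{-1/3}.
\]
By Markov's inequality,
\begin{equation}\label{eq:onevertex}
\Pb\big[\ip{g_i}{G_i}<\tfrac12\big]\le q^{-s/3}.
\end{equation}

\paragraph{Step 2: counting cliques.}
For $0\le i\le j$, let $W_i=\prod_{i'\le i}g_{i'}(v_{i'})G_{i'}(v_{i'})$ and $T_i=\E[\one_\cG(z)W_i]$. The variable $W_i$ is a product of at most $h^2$ factors, each of which is a value of some $g_{i'}$ or of some $K_{i'i''}$. We have $g_{i'}\le1+q^{1/10}P_{i'}(\cdot,x)P_{i'}(\cdot,x')$, where $\|P_{i'}\|_p\le q^k$ and $p\ge4h^2$. So each factor has $L^{2h^2}$-norm at most $q^{3k}$, and $\|W_i\|_2\le q^{3h^2k}$.

Averaging over $v_i$ gives $T_i=\E[\one_\cG(z)W_{i-1}\ip{g_i}{G_i}]$. By \eqref{eq:onevertex}, the Cauchy--Schwarz inequality and $s/6=10h^2k_h$,
\[
T_i\ge\tfrac12\big(T_{i-1}-q^{3h^2k-s/6}\big)\ge\tfrac12\big(T_{i-1}-q^{-D-1}\big).
\]
As $T_0>q^{-D}$, we get $T_j\ge2^{-h}q^{-D}-q^{-D-1}\ge q^{-D-1}$. Now $\one_\cG(z)W_j$ vanishes unless $x,x',v_1,\dots,v_j$ form a clique of color $c$. By the Cauchy--Schwarz inequality, they do so with probability at least
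\begin{equation}\label{eq:cliqueprob}
T_j^2/\|W_j\|_2^2\ge q^{-2D-2-6h^2k}.
\end{equation}

\paragraph{Step 3: the new blade.}
Let $\psi_1,\dots,\psi_j,\psi_{j+1}$ be the densities of $\mu_1,\dots,\mu_j,\nu$ with respect to $\lambda$. Every density $\psi$ satisfies $\|\psi\|_{L^{R'}(\lambda)}\le(\max\psi)^{1/R}$. By \eqref{eq:mu} and \eqref{eq:nu}, this norm is at most $q^k$ for $\psi_1,\dots,\psi_j$, and at most $q$ for $\psi_{j+1}$.

Since $j<h$, we may replace the blade of $c$ by the $j+1$ functions $\psi_i/\|\psi_i\|_{L^{R'}(\lambda)}$. By \eqref{eq:cliqueprob}, the resulting function $\phi_c'$ satisfies
\[
\E_\nu\,\phi_c'\ge q^{-2D-2-6h^2k}\cdot q^{-jk-1}\ge q^{-2D-10h^2k}.
\]
As $\phi_c\le1$, the new value of $\Lambda$ is at least $\|\Phi\phi_c'\|_{L^p(\lambda)}=\Lambda\|\phi_c'\|_{L^p(\nu)}\ge\Lambda\,\E_\nu\,\phi_c'$. So the score is multiplied by at least $q^{k_{j+1}-k-2D-10h^2k}>1$, a contradiction.
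\end{proof}

\subsection{Endgame}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $n=q^b$ and $\delta=q^{-5b}$. Let $\pi$ be the law of a family $\omega=(\omega_{e,l})_{e\in I,\,l\in[\sigma]}$ of independent vertices with $\omega_{e,l}\sim\mu_e$. Define
\[
F_\omega(x)=\prod_{e\in I}\prod_{l=1}^\sigma P_e(\omega_{e,l},x),\qquad Z_\omega=\E_{x\sim\nu}F_\omega(x).
\]
Then $\E_\pi Z_\omega=1$. Choose $\omega$ with probability $Z_\omega\pi(\omega)$, and then choose $x_1,\dots,x_n$ independently from the measure $F_\omega\nu/Z_\omega$. We show that these vertices form a rainbow clique with positive probability.

First, all pairs are likely to be good. Fix $e\in I$, and define $F^-_\omega$ and $Z^-_\omega$ in the same way but without the $\sigma$ factors indexed by $e$. The event $Z_\omega<\delta Z_\omega^-$ has probability at most $\delta\,\E_\pi Z^-_\omega=\delta$. Let $\cB$ be the set of pairs with $\kappa_e<q^{-1/10}$. Omitting the $\omega$ with $Z_\omega^-=0$, which are never chosen, we have
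\begin{align*}
\Pb\big[(x_1,x_2)\in\cB,\ Z_\omega\ge\delta Z^-_\omega\big]
&\le\E_\pi\Big[\frac1{\delta Z^-_\omega}\,\E_{\nu^2}\big[\one_\cB(x,x')F_\omega(x)F_\omega(x')\big]\Big]\\
&=\E_\pi\Big[\frac1{\delta Z^-_\omega}\,\E_{\nu^2}\big[\one_\cB(x,x')\kappa_e(x,x')^\sigma F^-_\omega(x)F^-_\omega(x')\big]\Big]
\le\frac{q^{-\sigma/10}}{\delta}=\delta,
\end{align*}
where the equality comes from averaging over $\omega_{e,1},\dots,\omega_{e,\sigma}$. As $|I|\le hq$, with probability at least $1-2\delta hqn^2$ all pairs $(x_i,x_j)$ with $i\ne j$ are good.

Second, events that are very rare under $\nu^4$ remain rare. The event $Z_\omega<\delta$ has probability at most $\delta$. Also, $\E_\pi\prod_{i=1}^4F_\omega(y_i)=\prod_e\kappa_e(y_1,\dots,y_4)^\sigma$ for all $y_1,\dots,y_4$. So for every $\cE\subseteq X^4$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:joint} give
\begin{equation}\label{eq:transfer}
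\Pb[(x_1,\dots,x_4)\in\cE]\le\delta+\delta^{-3}\,\E_{\nu^4}\Big[\one_\cE\prod_{e\in I}\kappa_e^\sigma\Big]\le\delta+\delta^{-3}q\,\nu^4(\cE)^{1/2}.
\end{equation}
Since $D=50b$, the right side is at most $2\delta$ whenever $\nu^4(\cE)\le q^{1-D}$.

Each of the following events involves at most four vertices, and has probability at most $q^{1-D}$ when they are sampled independently from $\nu$.
\begin{itemize}
\item Two given vertices coincide. This follows from \eqref{eq:nu} and $N\ge q^{Cq}$.
\item A given pair is good and has a color in $J$. This follows from Proposition~\ref{prop:extend}.
\item Two given pairs have the same color, which lies outside $J$. This follows from Lemma~\ref{lem:max}(i), by revealing last a vertex that belongs to only one of the pairs.
\end{itemize}
There are at most $n^4$ such events for $x_1,\dots,x_n$, and by \eqref{eq:transfer} each has probability at most $2\delta$. Since $2\delta n^4+2\delta hqn^2<1$, there is an outcome in which none of them occurs and all pairs are good. Then the vertices are distinct, no edge between them has a color in $J$, and no other color is repeated. This is the desired rainbow clique.
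\end{proof}

\section{From inflations to blowups}\label{sec:blowup}

It remains to prove Lemma~\ref{lem:blowup}. As in \cite{GHW}, we find one part at a time, losing only a constant power of the density in each step.

\begin{lemma}\label{lem:step}
For every $h\ge2$ there is $C$ such that the following holds. Let $0<\gamma\le1/e$, let $t\ge\log(1/\gamma)$ be an integer, and let $\beta\le\gamma^{Ct}$. If a graph has a $(\gamma,\beta)$-inflation of $K_h$, then it has $t$ distinct vertices whose common neighborhood has a $(\gamma^7,\beta^{1/3})$-inflation of $K_{h-1}$.
\end{lemma}
\begin{proof}
Let $\lambda_1,\dots,\lambda_h$ be the inflation. Put $L=\log(1/\gamma)$ and $R=(22B_h+h^2)t$, with $B_h$ as in Lemma~\ref{lem:conc}. Among all functions $f_i\ge0$ of norm $1$ in $L^{R'}(\lambda_i)$, choose those maximizing
\[
\Lambda=\E_{v_i\sim\lambda_i}\Big[\one[v_1,\dots,v_h\text{ form a clique}]\prod_if_i(v_i)\Big].
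\]
Then $\Lambda\ge\gamma$. Choose a random clique, giving $(v_i)$ probability $\Lambda^{-1}\prod_if_i(v_i)\lambda_i(v_i)$. The first hypothesis of Lemma~\ref{lem:clique} is clear, and the second follows from maximality by replacing $f_i$ with a multiple of $f_ig_i$. We obtain measures $\mu_i$ with all masses at most $\gamma^{-R}\beta$, and $(R,L)$-regular kernels $K_{1i}$.

Let $y=(y_2,\dots,y_h)$ have independent coordinates $y_i\sim\mu_i$, and let $\kappa(y)=\E_{a\sim\mu_1}\prod_{i\ge2}K_{1i}(a,y_i)$. By Lemma~\ref{lem:conc} with $s=3L$ and Markov's inequality, with probability at least $1-\gamma^3$ we have
\[
\kappa(y)\ge1-4eB_hL/R\ge1-L/(2t),\qquad\text{and hence}\qquad\kappa(y)^t\ge\gamma.
\]
By Lemma~\ref{lem:clique}(ii), $y$ is a clique with probability at least $\gamma^2$. Together with Lemma~\ref{lem:upper} for $s=2t$, this gives
\begin{equation}\label{eq:kappa}
\E\big[\one[y\text{ is a clique}]\,\kappa(y)^t\big]\ge\gamma^3/2\qquad\text{and}\qquad\E\,\kappa(y)^t\le e^{h^2Lt/R}\le1/\gamma .
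\end{equation}

Now choose $a_1,\dots,a_t\sim\mu_1$ independently. For $2\le i\le h$, let $F_i=\prod_{l=1}^tK_{1i}(a_l,\cdot)$, which is supported on the common neighborhood of $a_1,\dots,a_t$. Define the random variables
\[
Z_i=\E_{\mu_i}F_i,\qquad Q=\E_y\Big[\one[y\text{ is a clique}]\prod_{i\ge2}F_i(y_i)\Big],\qquad M=1+\sum_{i\ge2}\|F_i\|_{L^2(\mu_i)}.
\]
Then \eqref{eq:kappa} says that $\E Q\ge\gamma^3/2$ and $\E\prod_iZ_i\le1/\gamma$. Since $2ht\le R$, H\"older's inequality gives $\|M\|_{2h}\le h\gamma^{-t}$. As $Q\le\prod_iZ_i\le M^h$, it follows that $\|Q\|_2\le(h\gamma^{-t})^h$.

Let $\cB$ be the event that $M>\beta^{-1/(12h)}$ or that two of the $a_l$ coincide. Its probability is at most $h\gamma^{-t}\beta^{1/(12h)}+t^2\gamma^{-R}\beta$. If $C$ is large, the Cauchy--Schwarz inequality therefore gives $\E[Q\one_\cB]\le\gamma^3/4$, and so
\[
\E\Big[Q(1-\one_\cB)-\frac{\gamma^4}{8}\prod_iZ_i\Big]\ge\frac{\gamma^3}{8}.
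\]
Hence there is an outcome outside $\cB$ with $Q\ge\gamma^3/8$ and $Q\ge(\gamma^4/8)\prod_iZ_i$. For this outcome, independent samples from the measures $F_i\mu_i/Z_i$ form a clique with probability at least $\gamma^4/8\ge\gamma^7$. Finally, $Z_i\ge Q/M^{h-2}$ and $F_i(v)\mu_i(v)\le M\sqrt{\mu_i(v)}$ for every $v$. So these measures give each vertex mass at most
\[
8\gamma^{-3}M^h\sqrt{\gamma^{-R}\beta}\le8\gamma^{-3-R/2}\beta^{5/12}\le\beta^{1/3},
\]
again provided that $C$ is large.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:blowup}]
Apply Lemma~\ref{lem:step} $h-1$ times with $7^ht$ in place of $t$, each time inside the common neighborhood found so far. After $i$ steps we have a $(\gamma^{7^i},\beta^{3^{-i}})$-inflation of $K_{h-i}$, so the hypotheses continue to hold if $C$ is large in terms of $h$. We end with $h-1$ pairwise completely joined sets of size at least $t$. Their common neighborhood carries a probability measure with all masses at most $\beta^{3^{-h}}\le\gamma^t$, so it has at least $\gamma^{-t}$ vertices.
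\end{proof}

\end{document}
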